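\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{nThm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}
\newtheorem{rmk}[Thm]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ev}{\mathsf{ev}}
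\newcommand{\id}{\mathsf{id}}
\newcommand{\Et}{\mathrm{\acute{E}t}}
\newcommand{\vuto}[1]{\rightsquigarrow_{#1}}
\newcommand{\yo}[1]{\langle #1\rangle}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}
\newcommand{\newno}{$\times^{\dagger}$}

\title[A Yoneda lemma for points]{A Yoneda lemma for points, and geometric
morphisms of virtual ultracategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saadia and Yuksel have shown that surjections, embeddings, hyperconnected
morphisms and localic morphisms between toposes with enough points can be
recognised on their virtual ultracategories of points. We give a short direct
proof of their theorem, including its versions for arbitrary bounded virtual
ultracategories.

The proof rests on a form of the Yoneda lemma that holds for every point of a
topos. It makes no reduction to topological spaces, and the reconstruction
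theorem, an input to the original proof, comes out as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

A continuous map can be examined through the opens it pulls back or through
the limits it preserves. For geometric morphisms the second viewpoint is
recent. The points of a topos form a \emph{virtual ultracategory}, or
\emph{vu-category}, whose arrows are the natural transformations from a point
to an ultraproduct of points. This structure was found independently in
\cite{Saa,Ham,GMT}, together with the \emph{reconstruction theorem}: a topos
with enough points is the category of sheaves on its vu-category of points.
Saadia and Yuksel \cite{SY} then built a dictionary between classes of
geometric morphisms and classes of vu-functors. Our purpose is to prove that
dictionary more simply.

\subsection*{Notations}
Topos means Grothendieck topos, and we assume the axiom of choice. A point of
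a topos $\E$ is identified with its inverse image $p:\E\to\Set$. Given a
functor $G:\E\to\Set$, a map $u:C\to E$ and $x\in G(C)$, we write $u\cdot x$
for $G(u)(x)$. The other terms are defined in Section~\ref{sec:basics}.

\subsection*{The dictionary}
A geometric morphism and a vu-functor can be paired in three ways:
\begin{enumerate}[label=(\Roman*)]
\item $f:\F\to\E$ and $\pt(f)$, where $\F$ and $\E$ have enough points;
\item $\Sh(F)$ and $F:\X\to\Y$, where $\X$ and $\Y$ are bounded
  vu-categories;
\item $f:\Sh(\X)\to\E$ and its transpose $F:\X\to\pt(\E)$, where $\X$ is
  bounded and $\E$ has enough points.
\end{enumerate}

\begin{nThm}[{\cite[Table 1]{SY}}]
In the table below, the implications marked \yes\ hold and those marked \no\
fail. The direction $\Rightarrow$ goes from the geometric morphism to the
vu-functor.
\begin{center}\upshape
\begin{tabular}{rl||cc|cc|cc|}
 & & \multicolumn{2}{c|}{(I)} & \multicolumn{2}{c|}{(II)}
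   & \multicolumn{2}{c|}{(III)}\\
geometric morphism & vu-functor & $\Rightarrow$ & $\Leftarrow$
   & $\Rightarrow$ & $\Leftarrow$ & $\Rightarrow$ & $\Leftarrow$\\ \hline
surjective & vu-subdense & \yes & \yes & \newno & \yes & \yes & \yes\\
subhyperconnected & vu-full & \yes & \yes & \no & \yes & \yes & \yes\\
localic & faithful & \yes & \yes & \no & \newno & \no & \yes\\
embedding & fully faithful & \yes & \yes & \no & ? & \no & \yes\\
\'etale & \'etale & \yes & \yes & \no & \yes & \no & \yes
\end{tabular}
\end{center}
\end{nThm}

Three entries are left undecided in \cite{SY}. The example that we use for the
crosses also settles two of them, marked $\dagger$. We make no claim about the
third.

\subsection*{Generators of points}
The proof in \cite{SY} descends to dimension zero. It slices a morphism over
each sheaf, takes localic and topological reflections, shows that the relevant
classes are stable under these operations, solves the resulting problems about
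spaces, and merges the solutions along a semi-flat diagram. It relies on the
notion of tautness, and it imports both the reconstruction theorem and an
existence result for vu-arrows \cite[Lemma~5.3]{GMT}.

We replace this apparatus by one observation. If a point $p$ were represented
by an element $c\in p(C)$, the Yoneda lemma would let us both define and
compare maps out of $p$ by their values at $c$. Points are seldom
representable, but each has an ultrafamily of elements $c_\ell\in p(C_\ell)$
that does the same job (Lemma~\ref{lem:yoneda}). We call it a
\emph{generator}. Since a generator turns arbitrarily chosen elements into a
vu-arrow, there is no need to extract vu-arrows from localic reflections. Each
of the four substantial implications (Theorems~\ref{thm:retract},
\ref{thm:full} and~\ref{thm:faithful}) then takes at most three paragraphs.
The only outside results used are textbook topos theory and the formal facts
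recalled in Section~\ref{sec:basics}.

\subsection*{Earlier work}
The theorem and the notions of vu-retract, vu-subdensity and vu-fullness are
due to Saadia and Yuksel. From their proof we keep the device of merging a
family of vu-arrows by composing it with a diagonal, which is studied further
in \cite{ST}. We also keep the closure argument of Barr \cite{Barr}, as adapted
in \cite[Proposition~2.12]{SY}, and the formal verifications in
Proposition~\ref{prop:formal} and Lemma~\ref{lem:retract}. All of these are
proved below.

That a filtered colimit maps into an ultraproduct of its terms is classical;
see \cite[\S5.3]{Lurie} and \cite[Example~6.9(iv)]{SY}.
Lemma~\ref{lem:yoneda} applies this idea to a point, viewed as a filtered
colimit of representables. Its ingredients, a dense subcategory and the
category of elements of a point, are also those of \cite{GMT}. The plan of
proving reconstruction through fullness on subobjects and covering goes back
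to Makkai \cite{Makkai} and is followed in \cite{GMT}. The direct implication
of Theorem~\ref{thm:full} and Theorem~\ref{thm:faithful} extend those two steps
to arbitrary vu-full and faithful vu-functors.

\subsection*{Organisation of the paper}
Section~\ref{sec:basics} fixes the definitions, and Section~\ref{sec:formal}
disposes of the formal implications and the crosses. Generators are
constructed in Section~\ref{sec:yoneda}. Section~\ref{sec:surj} proves the
first line of the table. Independently of it, Section~\ref{sec:full} proves
the second line and Section~\ref{sec:loc} the last three.

\section{A primer on vu-categories}\label{sec:basics}

\subsection{Ultrafilters}
Let $\sigma$ be an ultrafilter on a set $S$. ``Almost all $s$'' means all $s$
in some member of $\sigma$. The ultraproduct $\int_{s:\sigma}A_s$ consists of
the families $(x_s\in A_s)$ defined for almost all $s$, modulo agreement for
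almost all $s$. A map of ultrafilters $\phi:\tau\to\sigma$ is a function,
taken up to $\tau$-almost equality, that pushes $\tau$ forward to $\sigma$. It
induces an injection
$\phi^*:\int_{s:\sigma}A_s\to\int_{t:\tau}A_{\phi t}$. The sum
$\sigma\cdot\tau_s$ is the ultrafilter on pairs $(s,t)$ for which
$\int_{\sigma\cdot\tau_s}=\int_{s:\sigma}\int_{t:\tau_s}$. The ultrafilter on
a singleton is written $\star$.

In a nonempty codirected poset the sets $\{x\mid x\le x_0\}$ have the finite
intersection property. An ultrafilter containing all of them is called
\emph{initial}.

\subsection{Vu-categories}
A \emph{vu-category} has a class of points and, for each point $p$ and each
ultrafamily of points $(q_s)_{s:\sigma}$, a set of \emph{vu-arrows}
$f:p\vuto{\sigma}q_s$. There are identities $p\vuto{\star}p$. The vu-arrow $f$
has a composite $(g_s)\circ f:p\vuto{\sigma\cdot\tau_s}r_{s,t}$ with any family
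$g_s:q_s\vuto{\tau_s}r_{s,t}$, and a \emph{thickening}
$\phi^*f:p\vuto{\tau}q_{\phi t}$ along any $\phi:\tau\to\sigma$. Composition is
unital and associative, and thickening is functorial and commutes with
composition in each argument \cite[Definition~1.4]{SY}. The thickenings of
identities are the \emph{diagonals} $\delta:p\vuto{\sigma}p$. A
\emph{vu-functor} preserves all of this structure.

In the vu-category $\Set$, a vu-arrow $A\vuto{\sigma}B_s$ is a function
$A\to\int_{s:\sigma}B_s$. In the vu-category $\pt(\E)$ of points of a topos, a
vu-arrow $p\vuto{\sigma}q_s$ is a natural transformation
$p\to\int_{s:\sigma}q_s$. In both cases $(g_s)\circ f$ is $f$ followed by
$\int_{s:\sigma}g_s$, and $\phi^*f$ is $f$ followed by $\phi^*$. In particular
$\delta$ sends an element to the constant family.

\begin{defn}
A point $p$ is a \emph{vu-retract} of $(a_s)_{s:\sigma}$ if
$(r_s)\circ i=\delta$ for some $i:p\vuto{\sigma}a_s$ and
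$r_s:a_s\vuto{\tau_s}p$. A vu-functor $F:\X\to\Y$ is
\begin{enumerate}
\item \emph{vu-subdense} if each point of $\Y$ is a vu-retract of points in
  the image of $F$;
\item \emph{vu-full} if for each $g:Fp\vuto{\sigma}Fq_s$ there are
  $\phi:\tau\to\sigma$ and $f:p\vuto{\tau}q_{\phi t}$ with $Ff=\phi^*g$;
\item \emph{faithful}, or \emph{fully faithful}, if it is injective, or
  bijective, on each set of vu-arrows.
\end{enumerate}
\end{defn}

\subsection{Sheaves}
A \emph{sheaf} on $\X$ is a vu-functor $A:\X\to\Set$, and we write $f_*$ for
$A(f)$. Sheaves, with the families of maps commuting with every $f_*$, form a
category $\Sh(\X)$. Ultraproducts commute with finite limits, and a colimit of
ultraproducts maps canonically to the ultraproduct of the colimits. Hence
finite limits and small colimits of sheaves are computed pointwise.
Isomorphisms are also detected pointwise, so $\Sh(\X)$ is a pretopos (see also
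\cite[5.7]{Saa}). The subobjects of $A$ are its \emph{subsheaves}: families of
subsets $U(p)\subseteq A(p)$ such that $\xi\in U(p)$ implies
$f_*\xi\in\int_{s:\sigma}U(q_s)$ for every $f:p\vuto{\sigma}q_s$. One calls
$\X$ \emph{bounded} if $\Sh(\X)$ is a topos.

Exchanging the two variables in $(F^*E)(p)=(Fp)(E)$ identifies vu-functors
$F:\X\to\pt(\E)$ with functors $F^*:\E\to\Sh(\X)$ preserving finite limits and
small colimits. For bounded $\X$ this is the transposition in (III). The
identity of $\pt(\E)$ corresponds to a functor $\ev:\E\to\Sh(\pt(\E))$. For
bounded $\Y$, the identity of $\Sh(\Y)$ corresponds to the \emph{unit}
$\eta_\Y:\Y\to\pt(\Sh(\Y))$. In (II), $\Sh(F)$ is the transpose of
$\eta_\Y\circ F$; its inverse image is precomposition with $F$.

The \emph{total space} $\Et(A)$ of a sheaf $A$ on $\Y$ has as points the pairs
$(p,\xi)$ with $\xi\in A(p)$. Its vu-arrows
$(p,\xi)\vuto{\sigma}(q_s,\zeta_s)$ are the $f:p\vuto{\sigma}q_s$ with
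$f_*\xi=(\zeta_s)$. A vu-functor is \emph{\'etale} if, up to equivalence, it is
a projection $\Et(A)\to\Y$. This agrees with the definition by small fibres
and unique lifts in \cite{GMT,SY}: take $A(p)$ to be the fibre over $p$.

\subsection{Geometric morphisms}
A geometric morphism $f:\F\to\E$ is \emph{surjective} if $f^*$ is
conservative; it is enough that every monomorphism inverted by $f^*$ be
invertible. It is an \emph{embedding} if $f_*$ is fully faithful,
\emph{localic} if each object of $\F$ is a quotient of a subobject of some
$f^*E$, and \emph{\'etale} if it is equivalent to some $\E/E\to\E$. It is
\emph{hyperconnected} if all the maps $\Sub(E)\to\Sub(f^*E)$ are bijective
\cite[A4.6.6]{Elephant}, and \emph{subhyperconnected} if it is a
hyperconnected morphism followed by an embedding. Every geometric morphism is
a surjection followed by an embedding \cite[A4.2.10]{Elephant}.

A left exact functor $H$ is \emph{full on subobjects} if all the maps
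$\Sub(E)\to\Sub(HE)$ are surjective. The following facts are standard.

\begin{lem}\label{lem:standard}\leavevmode
\begin{enumerate}
\item A geometric morphism $f$ is subhyperconnected if and only if $f^*$ is
  full on subobjects.
\item Let $H$ be a conservative functor from a topos to a pretopos, preserving
  finite limits and finite colimits. If $H$ is full on subobjects and every
  object is a subquotient of some $HE$, then $H$ is an equivalence.
\item A localic subhyperconnected morphism is an embedding.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $j$ be an embedding and $U\subseteq j^*E$. The pullback $V$ of $j_*U$
along $E\to j_*j^*E$ satisfies $j^*V=U$, which gives the direct implication.
Conversely, write $f=jh$ with $h$ surjective and $j$ an embedding. As $j^*$ is
essentially surjective and $h^*j^*$ is full on subobjects, so is $h^*$. Being
conservative, $h^*$ is also injective on subobjects.

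(ii) $H$ is faithful because it is conservative and preserves equalisers. The
graph of a map $HE\to HE'$ is $HR$ for some $R\subseteq E\times E'$, and
$R\to E$ is invertible by conservativity, so $H$ is full. Any object is the
quotient of some $HV$ by a relation $HR$ with $R\subseteq V\times V$, so it is
the value of $H$ at the coequaliser of $R\rightrightarrows V$.

(iii) Apply (ii) to the inverse image of the hyperconnected factor.
\end{proof}

\section{Formal implications and counterexamples}\label{sec:formal}

We first collect the implications that follow by unfolding the definitions, as
in \cite[\S3]{SY}. We then give one example that accounts for every cross.

\begin{prop}\label{prop:formal}
Let $f:\F\to\E$ be any geometric morphism.
\begin{enumerate}
\item If $f$ is localic, then $\pt(f)$ is faithful.
\item If $f$ is an embedding, then $\pt(f)$ is fully faithful.
\item If $f$ is \'etale, then $\pt(f)$ is \'etale.
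\item If $F$ is an \'etale vu-functor between bounded vu-categories, then
  $\Sh(F)$ is \'etale.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose two natural transformations $p\to\int_{s:\sigma}q_s$ agree at the
objects $f^*E$. They agree at their subobjects because $\int_{s:\sigma}q_s$
preserves monomorphisms, and at the quotients of these because $p$ preserves
epimorphisms.

(ii) The adjunction $f^*\dashv f_*$ has invertible counit, hence so does the
induced adjunction $(-\circ f_*)\dashv(-\circ f^*)$ on $\Set$-valued functors.
Thus $-\circ f^*$ is fully faithful.

(iii) A point of $\E/E$ is a pair $(p,\xi)$ with $\xi\in p(E)$; it sends
$y:Y\to E$ to the fibre of $p(y)$ over $\xi$ \cite[IV.5.12]{SGA4}. Let
$h:(p,\xi)\vuto{\sigma}(q_s,\zeta_s)$ have image $g$ in $\pt(\E)$, so that
$g_Y$ is the component of $h$ at $Y\times E\to E$. Since $y$ embeds in this
object by its graph, $h_y$ is the restriction of $g_Y$ to the fibres. Taking
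$y=\id_E$ gives $g(\xi)=(\zeta_s)$. Conversely, any $g$ with
$g(\xi)=(\zeta_s)$ restricts to the fibres. So $\pt(\E/E)\simeq\Et(\ev E)$.

(iv) Let $A$ be a sheaf on $\Y$. A sheaf $B$ on $\Et(A)$ gives the sheaf
$p\mapsto\coprod_{\xi\in A(p)}B(p,\xi)$ over $A$, and taking fibres reverses
this construction. So $\Sh(\Et(A))\simeq\Sh(\Y)/A$, and precomposition with
the projection becomes $A\times-$.
\end{proof}

\begin{ex}\label{ex:counter}
This is a variation on \cite[Example~1.18]{SY}. Let $\K$ be a category with
finitely many objects, compact Hausdorff hom-spaces and continuous
composition. Ultrafamilies of objects are constant. Take $\K(x,y)$ as the set
of vu-arrows $x\vuto{\sigma}y$, let thickening act trivially, and put
$(g_s)\circ f=(\lim_\sigma g_s)f$. The axioms hold because composition is
continuous, a limit along $\sigma\cdot\tau_s$ is an iterated limit, and
reindexing does not change limits. Every vu-arrow is the thickening of one of
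shape $\star$. So a sheaf is just a functor $\K\to\Set$ for which
$(\lim_\sigma g_s)\cdot\xi=g_s\cdot\xi$ for almost all $s$, that is, for which
each map $g\mapsto g\cdot\xi$ is locally constant.

Let $\Y$ have two objects $a$ and $b$, with $\Y(b,b)=[0,1]$, the other three
hom-spaces equal to $\{0\}$, and multiplication as composition. By
connectedness, all of $[0,1]$ acts as the identity in any sheaf, so the two
arrows between $a$ and $b$ act as inverse bijections. Hence
$\Sh(\Y)\simeq\Set$. Writing $1\simeq\pt(\Set)$ for the terminal vu-category,
the following vu-functors all induce equivalences of toposes.
\begin{enumerate}
\item $\Y\to1$ is not faithful, hence neither fully faithful nor \'etale.
\item $b:1\to\Y$ is not vu-full, since it misses every thickening of
  $0\in\Y(b,b)$.
\item $a:1\to\Y$ is not vu-subdense, since every composite from $b$ to $b$
  through $a$ is $0$, while the diagonals of $b$ are $1$.
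\end{enumerate}
Finally let $\Z\subseteq\Y$ consist of $b$ and its endomorphisms $0$ and $1$.
Then $\Sh(\Z)$ is the topos of sets with an idempotent. The inclusion is
faithful, but $\Sh(\Z)\to\Set$ is not localic, because the idempotent is the
identity on every subquotient of a constant sheaf. This gives all the crosses
in the table.
\end{ex}

\section{Interlude: a Yoneda lemma for points}\label{sec:yoneda}

The remaining arguments all rest on the following lemma.

\begin{lem}\label{lem:yoneda}
Let $p$ be a point of a topos $\E$. There are an ultrafilter $\lambda$,
objects $C_\ell$ of $\E$, elements $c_\ell\in p(C_\ell)$, and a natural
transformation
\[
p\longrightarrow\textstyle\int_{\ell:\lambda}\E(C_\ell,-),\qquad
\xi\longmapsto(\hat\xi_\ell)_{\ell:\lambda},
\]
such that each $\xi\in p(E)$ satisfies $\hat\xi_\ell\cdot c_\ell=\xi$ for
almost all $\ell$.
\end{lem}
\begin{proof}
Choose a small dense full subcategory $\C\subseteq\E$ closed under finite
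limits. Consider the category of pairs $(C,\xi)$ with $C\in\C$ and
$\xi\in p(C)$, whose arrows are the $u:(C,\xi)\to(C',u\cdot\xi)$. It has finite
limits, since $p$ is left exact. Let $\ell$ range over its finite subgraphs,
and let $\lambda$ be initial for reverse inclusion. Thus any given object or
arrow lies in almost all $\ell$.

Let $(C_\ell,c_\ell)$ be the limit of $\ell$, with projections
$\hat\xi_\ell:(C_\ell,c_\ell)\to(C,\xi)$. Whenever $\ell$ contains $(C,\xi)$ we
have $\hat\xi_\ell\cdot c_\ell=\xi$. Whenever it contains
$u:(C,\xi)\to(C',\zeta)$ we have $u\hat\xi_\ell=\hat\zeta_\ell$. This gives the
required transformation on $\C$.

As $\C$ is dense and $p$ preserves colimits, $p$ is the left Kan extension of
its restriction to $\C$. So for any functor $G:\E\to\Set$, each transformation
$p|_\C\to G|_\C$ extends uniquely to $\E$. In particular ours extends. Its
composite with evaluation at the $c_\ell$ is a transformation
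$p\to\int_\lambda p$ that equals $\delta$ on $\C$, hence everywhere.
\end{proof}

We call $(C_\ell,c_\ell)_{\ell:\lambda}$, with this transformation, a
\emph{generator} of $p$. If $p$ is thought of as a model, then $c_\ell$ is a
finite tuple of its elements and $C_\ell$ is a finite part of its positive
diagram.

Given functors $G_\ell:\E\to\Set$ and \emph{arbitrary} elements
$x_\ell\in G_\ell(C_\ell)$, we obtain a natural transformation
\[
\yo{x_\ell}:p\longrightarrow\textstyle\int_{\ell:\lambda}G_\ell,\qquad
\xi\longmapsto(\hat\xi_\ell\cdot x_\ell)_{\ell:\lambda}.
\]
For any natural transformations $\alpha_\ell:G_\ell\to G'_\ell$, the
definition gives
\begin{equation}\label{eq:yoneda}
\yo{c_\ell}=\delta\qquad\text{and}\qquad
(\alpha_\ell)\circ\yo{x_\ell}=\yo{\alpha_\ell(x_\ell)}.
\end{equation}
In particular, for $\alpha_\ell,\beta_\ell:p\to G_\ell$,
\begin{equation}\label{eq:unique}
\alpha_\ell(c_\ell)=\beta_\ell(c_\ell)\text{ for all }\ell
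\quad\Longrightarrow\quad
(\alpha_\ell)\circ\delta=(\beta_\ell)\circ\delta.
\end{equation}

\section{Surjectivity}\label{sec:surj}

We determine the vu-retracts of an arbitrary class of points. Both halves of
the retraction will have the form $\yo{-}$.

\begin{lem}\label{lem:retract}
In any vu-category, let $p$ be a vu-retract of $(a_s)_{s:\sigma}$. If a
subsheaf $U\subseteq A$ satisfies $U(a_s)=A(a_s)$ for almost all $s$, then
$U(p)=A(p)$.
\end{lem}
\begin{proof}
Let $(r_s)\circ i=\delta$ and $\xi\in A(p)$. Almost all components of $i_*\xi$
lie in $U$. Applying the $r_s$, the same holds for the constant family
$\delta_*\xi$. So $\xi\in U(p)$.
\end{proof}

\begin{Thm}\label{thm:retract}
Let $\bA$ be a class of points of a topos $\E$. A point $p$ is a vu-retract of
points of $\bA$ if and only if $p$ inverts every monomorphism that all points
of $\bA$ invert.
\end{Thm}
\begin{proof}
Necessity is Lemma~\ref{lem:retract}, applied to the subsheaves
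$\ev U\subseteq\ev E$.

For sufficiency we first treat a single element $c\in p(C)$. We claim that
there are $a\in\bA$, $x\in a(C)$ and $r:a\vuto{\kappa}p$ with
$r(x)=\delta(c)$. Let $N$ be the union of the subobjects $V\subseteq C$ with
$c\notin p(V)$. As $p$ preserves unions, $c\notin p(N)$. By hypothesis there
are then $a\in\bA$ and $x\in a(C)\setminus a(N)$, and by the definition of $N$
every subobject of $C$ containing $x$ contains $c$. Take a generator
$(D_k,d_k)_{k:\kappa}$ of $a$. For almost all $k$ the image of
$\hat x_k:D_k\to C$ contains $x$, hence contains $c$. As $p$ preserves images,
$c=\hat x_k\cdot y_k$ for some $y_k\in p(D_k)$. Then $r=\yo{y_k}$ proves the
claim.

Now take a generator $(C_\ell,c_\ell)_{\ell:\lambda}$ of $p$, and let
$a_\ell,x_\ell,r_\ell$ be given by the claim for $c_\ell$. The vu-arrow
$i=\yo{x_\ell}:p\vuto{\lambda}a_\ell$ satisfies, by \eqref{eq:yoneda},
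\[
(r_\ell)\circ i=\yo{r_\ell(x_\ell)}=\yo{\delta(c_\ell)}
=(\delta)\circ\yo{c_\ell}=\delta.\qedhere
\]
\end{proof}

The choice of $N$ is the one underlying Johnstone's subclosure
\cite[Lemma~2.1]{Open}, \cite[\S6.1]{SY}. The construction of $r$ is the method
of diagrams from model theory; compare \cite[Proposition~4.4]{Segel}.

\begin{cor}\label{cor:surj}
The implications marked \yes\ in the line for surjections hold. In particular,
the unit of a bounded vu-category is vu-subdense.
\end{cor}
\begin{proof}
In (I) and (III), let $\bA$ be the image of the vu-functor. Isomorphisms in
$\F$, respectively $\Sh(\X)$, are detected at the points of $\F$, respectively
$\X$. So $f^*$ inverts exactly the monomorphisms that all points of $\bA$
invert. By Theorem~\ref{thm:retract}, the vu-functor is vu-subdense if and only
if every point of $\E$ inverts these monomorphisms. As $\E$ has enough points,
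this says that $f$ is surjective. The unit is the case $f=\id$ of (III).

In (II), if $F$ is vu-subdense, then every monomorphism inverted by $\Sh(F)^*$
is invertible by Lemma~\ref{lem:retract}.
\end{proof}

\begin{rmk}
The description of separating classes in \cite[Theorem~6.20]{SY} also follows.
Let $\bA$ be a class of points of a full sub-vu-category $\X\subseteq\pt(\E)$.
If $\bA$ detects the isomorphisms of $\Sh(\X)$, then every point of $\X$
satisfies the condition of Theorem~\ref{thm:retract}, so it is a vu-retract of
points of $\bA$. Lemma~\ref{lem:retract} gives the converse.
\end{rmk}

\section{Subhyperconnectedness}\label{sec:full}

Generators produce vu-arrows between points of a topos. Situations (II) and
(III) also call for vu-arrows in an abstract vu-category, and these are
supplied by Barr's argument that convergence is determined by the opens.

\begin{lem}\label{lem:barr}
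Let $A$ be a sheaf on a vu-category, $\xi\in A(p)$, and
$\zeta=(\zeta_s)\in\int_{s:\sigma}A(q_s)$. Suppose that every subsheaf
containing $\xi$ contains almost all $\zeta_s$. Then there are
$\phi:\tau\to\sigma$ and $f:p\vuto{\tau}q_{\phi t}$ with $f_*\xi=\phi^*\zeta$.
\end{lem}
\begin{proof}
We may assume that $q_s$ and $\zeta_s$ are defined for every $s$. For
$M\in\sigma$, say that $x\in A(r)$ \emph{reaches} $M$ if
$f_*x=(\zeta_{\phi t})_{t:\tau}$ for some ultrafilter $\tau$ on a set $T$, some
function $\phi:T\to M$ and some $f:r\vuto{\tau}q_{\phi t}$. If almost all
components of some $g_*x$ reach $M$, then so does $x$, by composition. Hence
the elements that do not reach $M$ form a subsheaf. It omits $\zeta_s$ for all
$s\in M$, as the identities show, so it omits $\xi$. Thus $\xi$ reaches $M$,
with witnesses $\tau_M,\phi_M,f_M$.

Let $\mu$ be an initial ultrafilter on the poset $(\sigma,\subseteq)$. Put
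$\tau=\mu\cdot\tau_M$, $\phi(M,t)=\phi_M(t)$ and
$f=(f_M)_{M:\mu}\circ\delta$. For each $M_0\in\sigma$ we have
$\phi(M,t)\in M\subseteq M_0$ for almost all $M$ and all $t$. So $\phi$ is a
map $\tau\to\sigma$, and $f_*\xi=\phi^*\zeta$ by construction.
\end{proof}

\begin{Thm}\label{thm:full}
Let $\X$ be any vu-category and $\E$ any topos. A vu-functor
$F:\X\to\pt(\E)$ is vu-full if and only if $F^*:\E\to\Sh(\X)$ is full on
subobjects.
\end{Thm}
\begin{proof}
Suppose that $F$ is vu-full and let $U\subseteq F^*E$. Let $V$ be the union of
the $W\subseteq E$ with $F^*W\subseteq U$, so that $F^*V\subseteq U$. Assume
that some $\xi\in U(p)$ lies outside $F^*V$, and take a generator
$(C_\ell,c_\ell)_{\ell:\lambda}$ of $Fp$. For almost all $\ell$ the image
$W_\ell$ of $\hat\xi_\ell:C_\ell\to E$ contains $\xi$, so
$F^*W_\ell\not\subseteq U$. That is, there are $q_\ell\in\X$ and
$x_\ell\in(Fq_\ell)(C_\ell)$ with $\hat\xi_\ell\cdot x_\ell\notin U(q_\ell)$.
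The vu-arrow $\yo{x_\ell}:Fp\vuto{\lambda}Fq_\ell$ therefore sends $\xi$
outside $U$, and so do all its thickenings. One of these has the form $Ff$,
which is impossible since $U$ is a subsheaf. Hence $U=F^*V$.

Conversely, suppose that $F^*$ is full on subobjects. Let
$g:Fp\vuto{\sigma}Fq_s$, and take a generator
$(C_\ell,c_\ell)_{\ell:\lambda}$ of $Fp$. A subsheaf of $F^*C_\ell$ containing
$c_\ell$ has the form $F^*V$, so it contains almost all components of
$g(c_\ell)$, by naturality of $g$. Lemma~\ref{lem:barr} gives
$\phi_\ell:\tau_\ell\to\sigma$ and $f_\ell:p\vuto{\tau_\ell}q_{\phi_\ell t}$
such that $Ff_\ell$ and $\phi_\ell^*g$ agree at $c_\ell$. By
\eqref{eq:unique},
\[
F\bigl((f_\ell)\circ\delta\bigr)=(Ff_\ell)\circ\delta
=(\phi_\ell^*g)\circ\delta=\phi^*g,
\]
where $\phi:\lambda\cdot\tau_\ell\to\sigma$ is given by
$\phi(\ell,t)=\phi_\ell(t)$.
\end{proof}

\begin{cor}\label{cor:full}
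The implications marked \yes\ in the line for subhyperconnected morphisms
hold. In particular, the unit of a bounded vu-category is vu-full.
\end{cor}
\begin{proof}
Situation (III) is Theorem~\ref{thm:full} together with
Lemma~\ref{lem:standard}(i), and the unit is the case $f=\id$. In (II), if $F$
is vu-full then so is the composite $\eta_\Y\circ F$, whose transpose is
$\Sh(F)$.

In (I) we have $\pt(f)^*=\ev\circ f^*$. The functor $\ev$ is full on
subobjects, by Theorem~\ref{thm:full} applied to the identity of $\pt(\F)$. So
if $f^*$ is full on subobjects, then so is $\pt(f)^*$; this direction needs no
hypothesis on points. The converse holds because $\ev$ is injective on
subobjects when $\F$ has enough points. We conclude as for (III).
\end{proof}

Together, Corollaries~\ref{cor:surj} and~\ref{cor:full} show that in (I) and
(III) the hyperconnected morphisms correspond to the vu-functors that are both
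vu-full and vu-subdense.

\section{Localicness}\label{sec:loc}

One implication remains to be proved by hand. The reconstruction theorem and
the last three lines of the table will follow from it and
Theorem~\ref{thm:full}.

\begin{Thm}\label{thm:faithful}
Let $\X$ be a vu-category that is bounded or has only a set of points, and let
$\E$ be any topos. If $F:\X\to\pt(\E)$ is faithful, then every sheaf $A$ on
$\X$ is a subquotient of some $F^*E$.
\end{Thm}
\begin{proof}
Under either hypothesis, each sheaf has only a set of subsheaves. Call a
subsheaf $R\subseteq F^*C\times A$ \emph{functional} if $R\to F^*C$ is monic.
It suffices to show that the images of the functional subsheaves cover $A$.
Indeed, a set of them $R_j\subseteq F^*C_j\times A$ will then cover $A$, and
$\coprod_jR_j$ is a subobject of $F^*\coprod_jC_j$. So suppose that
$\xi\in A(p)$ lies in no such image.

We first treat a single element $c\in(Fp)(C)$. We claim that there are parallel
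vu-arrows $u,v$ out of $p$ with $(Fu)(c)=(Fv)(c)$ and $u_*\xi\ne v_*\xi$. Let
$\rho$ be an initial ultrafilter on the poset of subsheaves
$R\subseteq F^*C\times A$ containing $(c,\xi)$. No such $R$ is functional, so
at some point $q_R$ it contains pairs $(z_R,x_R)$ and $(z_R,y_R)$ with
$x_R\ne y_R$. Any subsheaf containing $(c,\xi)$ contains both pairs for almost
all $R$. Lemma~\ref{lem:barr} gives $\phi$ and $u'$ with
$u'_*(c,\xi)=\phi^*(z_R,x_R)$. Applied again, to the family
$\phi^*(z_R,y_R)$, it gives $\psi$ and $v$ with
$v_*(c,\xi)=\psi^*\phi^*(z_R,y_R)$. Then $u=\psi^*u'$ and $v$ prove the claim.

Now take a generator $(C_\ell,c_\ell)_{\ell:\lambda}$ of $Fp$, and let
$u_\ell,v_\ell$ be given by the claim for $c_\ell$. The parallel vu-arrows
$(u_\ell)\circ\delta$ and $(v_\ell)\circ\delta$ act differently on $\xi$, yet
they have the same image under $F$ by \eqref{eq:unique}. This contradicts
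faithfulness.
\end{proof}

\begin{cor}[Reconstruction theorem \cite{Saa,Ham,GMT}]\label{cor:rec}
If $\E$ has enough points, then $\ev:\E\to\Sh(\pt(\E))$ is an equivalence. In
particular $\pt(\E)$ is bounded.
\end{cor}
\begin{proof}
For each proper subobject of each member of a generating set of $\E$, choose a
point that does not invert it. This gives a jointly conservative set of points
$\X_0$. Let $\X\supseteq\X_0$ be any set of points, viewed as a full
sub-vu-category of $\pt(\E)$. Theorems~\ref{thm:full} and~\ref{thm:faithful}
apply to its inclusion, so $\E\to\Sh(\X)$ is an equivalence by
Lemma~\ref{lem:standard}(ii).

Each restriction functor $\Sh(\X)\to\Sh(\X_0)$ is therefore an equivalence.
Given two sheaves on $\pt(\E)$, a map between their restrictions to $\X_0$ thus
extends uniquely to every such $\X$. These extensions glue, because a vu-arrow
involves only a set of points. So $\Sh(\pt(\E))\to\Sh(\X_0)$ is fully faithful.
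Its composite with $\ev$ is an equivalence, hence so is $\ev$.
\end{proof}

\begin{cor}\label{cor:rest}
The implications marked \yes\ in the lines for localic morphisms, embeddings
and \'etale morphisms hold.
\end{cor}
\begin{proof}
The implications $\Rightarrow$ in (I) are
Proposition~\ref{prop:formal}(i)--(iii). By Corollary~\ref{cor:rec}, (I) is the
case $\X=\pt(\F)$ of (III), and (III) is the case $\Y=\pt(\E)$ of (II). So
Proposition~\ref{prop:formal}(iv) gives all three implications $\Leftarrow$ for
\'etale maps, and for the other two lines only (III) remains. If $F$ is
faithful, then $f$ is localic by Theorem~\ref{thm:faithful}. If $F$ is fully
faithful, then $f$ is also subhyperconnected by Corollary~\ref{cor:full}, so it
is an embedding by Lemma~\ref{lem:standard}(iii).
\end{proof}

Corollaries~\ref{cor:surj}, \ref{cor:full} and~\ref{cor:rest}, with
Example~\ref{ex:counter}, prove the theorem stated in the introduction.

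\end{document}
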